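\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mouse}{\mathcal{M}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ZF}{\textup{ZF}}
\newcommand{\ran}{\operatorname{ran}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Theorem \ref{accept}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\newtheorem*{oneclaim}{Claim}
\theoremstyle{remark}
\newtheorem*{cmt}{Comment}

\begin{document}

\title{Acceptability above the reals without master codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cunningham proved in $\ZF$ that every iterable real premouse is acceptable above the reals. We give a short proof of his theorem, also in $\ZF$. It uses one ordinary iteration, hulls under finitely many Skolem functions, and a back-and-forth argument on well-orders. Projecta, master codes, cores, fine ultrapowers and forcing are not needed, nor is an induction on the levels of the premouse.
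\end{abstract}

\maketitle

\section{Introduction}

The real core model $K(\R)$ was introduced by Cunningham in \cite{Crcm}. It is built from iterable real premice, which are structures constructed over the reals from a single measure. The fine structure theory of \cite{Cfsrm} applies to those premice that are \emph{acceptable above the reals} (Definition \ref{defacc}), a local and uniform version of the generalized continuum hypothesis. The main theorem of \cite{Part1}, on which Cunningham's analysis of scales in $K(\R)$ rests, says that iterability guarantees this property. Our purpose is to give a simpler proof of it.

\begin{main}[$\ZF$] Every iterable real premouse is acceptable above the reals.
\end{main}

The proof in \cite{Part1} follows the one that Dodd and Jensen gave for premice without reals (see \cite[Lemma 5.21]{DJ} and \cite[Corollary 11.27]{Dodd}), and we know of no other. It is an induction on levels in which the full fine structure of one level is used to pass to the next. It calls on iterated master codes, the extension of models and embeddings, mouse iteration, and the theorem that a mouse is an iterate of its core. The case in which a projectum equals the measurable cardinal takes a separate argument of eleven claims \cite[Lemma 4.3]{Part1}, and forcing is used to remove the axiom of choice.

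We argue directly, as follows. First iterate the premouse until its measure, on $\kappa$, is given by the tails of the set of critical points. Suppose that a new set $a\subseteq\delta\times\R$ appears just after the level $Q$. The hard case is $\delta<\kappa\in Q$, and it takes three steps.
\begin{itemize}
\item On a bounded part of $\kappa$, one critical point can stand in for the measure. So the sets to be counted are definable over $Q$ by one formula (Lemma \ref{bounded}).
\item A suitable hull of the critical points still defines $a$, and therefore collapses to $Q$ itself. The collapse turns the critical points into a \emph{definable} set of indiscernibles which generates $Q$ over a small set (Lemma \ref{generators}).
\item A formula can distinguish only countably many tuples of these indiscernibles. This gives the required enumerations (Lemma \ref{count}).
\end{itemize}

\begin{remark}
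Several of the ideas come from earlier work. Lemma \ref{BP} is the collapsing argument of Boolos and Putnam \cite{BP}. Iterating until the measure is a tail filter is due to Kunen \cite{Kunen}, and collapsing the hull of a large set of indiscernibles is Silver's method for the GCH in $L[\mu]$ \cite{Silver}. Working with just enough Skolem functions, in place of master codes, is the approach of Magidor \cite{Magidor}; see also Friedman and Koepke \cite{FK}. Lemma \ref{next}(2) is a form of the familiar description of the next level by a measure quantifier, which is also used in \cite{Part1}. Lemma \ref{generators} replaces the Dodd--Jensen analysis of a mouse as an iterate of its core with definable critical points. The last step is Ehrenfeucht's game on ordinals \cite{Ehr}, and it does the job of the full sequences of \cite[Chapter 7]{Dodd}. Our contribution is the direct proofs of Lemmas \ref{bounded} and \ref{generators}, and the observation that they suffice.
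\end{remark}

Section \ref{hulls} sets up the hulls and makes no use of a measure. Section \ref{premice} reduces the theorem to a long iterate and carries out the first step. Section \ref{proof} contains the other two steps and the proof of the theorem. The results we quote are the basic facts (R1)--(R4) on the Jensen hierarchy in subsection \ref{hierarchy} and the elementary properties of iterated ultrapowers in subsection \ref{iterable}.

\subsection{Preliminaries and notation}
We work in $\ZF$. As in \cite{Part1}, we identify $\R$ with the transitive set $V_{\omega+1}$. Fix a coding of finite sequences of reals by reals which is definable over $V_{\omega+1}$. For an ordinal $\xi$ put
\[W_\xi=\R\times\xi^{<\omega}.\]
A finite sequence from $W_\xi$ is coded in the obvious way by one element of $W_\xi$. We write $f[Z]$ for the pointwise image of $Z$, and $B_y$ for the section $\{z:(y,z)\in B\}$. \emph{Definable} means first-order definable with parameters. Formulae are written with $\neg$, $\wedge$ and $\exists$.

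\section{Skolem hulls above the reals}\label{hulls}

\subsection{The Jensen hierarchy}\label{hierarchy}
Let $A$ be a predicate. The following two facts are due to Jensen \cite[\S1]{Jensen}; see also \cite[\S1]{SZ}.
\begin{itemize}
\item[(R1)] The functions rudimentary in $A$ are the compositions of finitely many binary \emph{basis functions}, whose graphs are $\Sigma_0$ in $\in$ and $A$. They include $\Sigma_0$ separation and, along with any $f$, the function $(w,\vec z)\mapsto\langle f(v,\vec z):v\in w\rangle$.
\item[(R2)] If $Q$ is transitive and $B_1,\dots,B_k\subseteq Q$, then every subset of $Q$ in the rudimentary closure of $Q\cup\{Q,B_1,\dots,B_k\}$ is definable over $(Q,\in,B_1,\dots,B_k)$.
\end{itemize}
Let $S^A(U)$ consist of the elements of $U\cup\{U\}$ and the values of the basis functions at these elements. We use a basis for which $S^A$ preserves transitivity, as in \cite{SZ}. Put $S_\omega=\R$ and $S_{\nu+1}=S^A(S_\nu)$, take unions at limits, and let $J^A_\gamma(\R)=S_{\omega\gamma}$. A \emph{level} is a set $Q=J^A_\gamma(\R)$ with $\gamma>1$, regarded as the structure $(Q,\in,\R,A\cap Q)$. It is transitive and closed under the functions rudimentary in $A$, its rank and its ordinal height are $\omega\gamma$, and it depends only on $A\cap Q$.

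Jensen's recursion for the canonical well-order \cite[\S2]{Jensen} gives, for each real $x$, a well-order $\le_x$ of a part of $Q$. It begins with the finitely many reals coded by $x$. At stage $\nu+1$ it appends $S_\nu$. It then appends those elements of $S_{\nu+1}\setminus(S_\nu\cup\{S_\nu\})$ that are values of basis functions at arguments already listed, ordered by their lexicographically least such representations. The field of $\le_x$ grows with the set of reals coded by $x$, so by induction these fields cover $Q$. Let $O_\nu=\{(x,y,z):y\le_xz\in S_\nu\}$. As for the usual hierarchy, we have:
\begin{itemize}
\item[(R3)] The sequences $\langle(S_\nu,O_\nu):\omega\le\nu\le\beta\rangle$, for $\beta<\omega\gamma$, belong to $Q$. A fixed $\Sigma_0$ formula in $\in,\R,A$ says that a set is such a sequence.
\end{itemize}
The last fact is needed only to put our enumerations into the prescribed form.
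\begin{itemize}
\item[(R4)] There are surjections $\sigma_\xi\colon\xi\times\R\to W_\xi$, for $0<\xi<\omega\gamma$, such that the map $(\xi,z)\mapsto\sigma_\xi(z)$ is definable over $Q$.
\end{itemize}
Indeed, each level $J_\beta$ of $L$ has a definable map from $\omega\beta$ onto $J_\beta$ \cite[\S2]{Jensen}, and $J_\gamma$ with its well-order is definable over $Q$. If $\xi=\omega\beta+k$ is infinite, use the least map in $J_\gamma$ from $\omega\beta$ onto $(\omega\beta)^{<\omega}$, and let the real code any entries among the last $k$ ordinals. If $\xi$ is finite, the real codes everything.

\subsection{Finitely many Skolem functions}
Fix a level $Q=J^A_\gamma(\R)$. Let $\ell(y)$ be the shortest sequence as in (R3) with $y\in S_\beta$, and let $\varepsilon(x,y)$ be the $\le_x$-least element of $y$. List the formulae that begin with a quantifier as $\exists v\,\psi_0,\exists v\,\psi_1,\dots$, each after all its proper subformulae of this kind. Let $h_n(x,\vec y)$ be the $\le_x$-least $v$ such that $Q\models\psi_n(v,\vec y)$. Where there is no such element, $\varepsilon$ and $h_n$ take the value $\emptyset$.

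\begin{definition}
$\F_0$ consists of the basis functions, $\ell$ and $\varepsilon$, and $\F_{n+1}=\F_n\cup\{h_n\}$. An \emph{$n$-term} is a term built from variables, constants for the elements of $\R\cup\{\R\}$, and symbols for the functions in $\F_n$. For $Z\subseteq Q$, the \emph{hull} $H_n(Z)=H_n^Q(Z)$ is the set of values of $n$-terms at arguments from $Z$. We call $Z$ \emph{$n$-closed} if $H_n(Z)=Z$.
\end{definition}

We shall often use the following two observations.
\begin{itemize}
\item[(H1)] For fixed $n$, evaluation of $n$-terms is definable over $Q$. This is because $\F_n$ is a finite set of definable functions, a term is coded by a real, and the finite sequence of values of its subterms lies in $Q$. So $H_n(Z)$ is definable whenever $Z$ is, uniformly in the parameters defining $Z$, and $H_n(\xi\cup\{p\})$ is the image of $W_\xi$ under a definable map.
\item[(H2)] If $Y$ is $n$-closed, then $\psi_0,\dots,\psi_n$ are absolute between $Y$ and $Q$. This is the Tarski--Vaught argument, since every witness lies in the field of some $\le_x$. So any given formula is absolute for all $n$-closed sets once $n$ is large enough.
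\end{itemize}

\begin{lemma}\label{local}
If $t(v_1,\dots,v_k)$ is a $0$-term and $w\in Q$, then $t\restriction w^k\in Q$.
\end{lemma}

\begin{proof}
This holds for the basis functions by (R1). It holds for $\ell$ and $\varepsilon$ because their values on $w$ are rudimentary in the arguments and $\ell(w)$. It is preserved by composition because the range of a function in $Q$ belongs to $Q$.
\end{proof}

\begin{lemma}\label{collapse}
Let $Y\subseteq Q$ be $n$-closed.
\begin{enumerate}
\item There are a level $\bar Q=J^{\bar A}_{\bar\gamma}(\R)$, with $\bar\gamma\le\gamma$, and an isomorphism $\pi\colon\bar Q\to Y$. The map $\pi$ fixes the reals and commutes with the functions in $\F_n$, as computed in $\bar Q$ and in $Q$.
\item If $H_{n+1}(Z)\subseteq Y$, then $\pi^{-1}[H_{n+1}(Z)]=H^{\bar Q}_{n+1}(\pi^{-1}[Z])$.
\end{enumerate}
\end{lemma}

\begin{proof}
$Y$ is closed under $\Sigma_0$ separation, and thanks to $\varepsilon$ it meets each of its nonempty elements. Hence $Y\prec_0Q$, and $Y$ is extensional. Let $\pi\colon\bar Q\to Y$ invert the transitive collapse, and let $\bar A=\pi^{-1}[A]$. The transitive set $\R\cup\{\R\}$ is fixed pointwise. The basis functions and $\ell$ have $\Sigma_0$ graphs, so $\bar Q$ is closed under their $\bar A$-versions, and $\pi$ commutes with them. Closure under $\ell$ makes $\bar Q$ the union of an initial segment, of limit length, of the $S$-hierarchy for $\bar A$. Thus $\bar Q$ is a level.

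The relation $y\le_xz$ can be read off from $\ell(z)$. So $\pi$ preserves it, and commutes with $\varepsilon$. Now let $i\le n$, so that $\psi_i$ is absolute for $Y$. If $x,\vec y\in Y$ and $h_i(x,\vec y)\in Y$, then $Y$ computes this value correctly: either it is the $\le_x$-least witness in $Q$, and hence in $Y$, or neither structure has a witness in the field of $\le_x$. Both (1) and (2) follow.
\end{proof}

\subsection{The next level}
For $B\subseteq Q$ let $B^*=\{y\in Q:B_y\in A\}$.

\begin{lemma}\label{next}
Let $N=J^A_{\gamma+1}(\R)$.
\begin{enumerate}
\item For each $u\in N$ there is a function $e\in N$ with domain $Q$ and $u\subseteq\ran(e)$.
\item Suppose that every member of $A\cap N$ is a nonempty subset of $Q$. Let $\D\subseteq\pow(Q)\cap N$ be closed under $B\mapsto B^*$, and let $\D$ contain every subset of $Q$ definable over some $(Q,\in,B_1,\dots,B_k)$ with $k\ge0$ and $B_i\in\D$. Then $\D=\pow(Q)\cap N$.
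\end{enumerate}
\end{lemma}

\begin{proof}
(1) $Q$ contains $\omega$ and is closed under pairs. So a function on $Q$ whose range covers $U$ yields, by (R1), one whose range covers $S^A(U)$. Start with $U=Q$. After finitely many steps we reach a superset of $u$.

(2) Let $N'\subseteq N$ be the closure of $Q\cup\{Q\}\cup\D$ under the ordinary rudimentary functions. By (R2), $\pow(Q)\cap N'=\D$. So it suffices to show that $w\cap A\in N'$ for all $w\in N'$, since then $N'=N$. The argument for (1), with the empty predicate and starting from a suitable $U=Q\cup\{B_1,\dots,B_k\}$, gives a function $e\in N'$ on $Q$ whose range covers $w$. The set $B=\{(y,z):z\in e(y)\subseteq Q\}$ lies in $N'$, hence in $\D$. Therefore $w\cap A=w\cap e[B^*]\in N'$.
\end{proof}

\section{The levels of an iterated real premouse}\label{premice}

\subsection{Iterability and acceptability}\label{iterable}
A \emph{real premouse} is a structure $\mouse=(M,\in,\R,\kappa,\mu)$, where $M=J^\mu_\zeta(\R)$, which satisfies ``$\mu$ is a normal measure on $\kappa$, closed under intersections indexed by $\R$''. We write $M^\gamma=J^\mu_\gamma(\R)$ for $1<\gamma\le\zeta$.

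One iterates $\mouse=\mouse_0$ by taking ultrapowers, with functions that belong to the model, and direct limits. If all the models $\mouse_i$ are well-founded, then $\mouse$ is \emph{iterable}, and we take them to be transitive. We need only the basic properties of this construction, which hold in $\ZF$ (see \cite[\S2]{Crcm}). Each $\mouse_i$ is a real premouse, with a measure $\mu_i$ on $\kappa_i$, and the sequence of the $\kappa_i$ is strictly increasing and continuous. The maps $\pi_{ij}\colon\mouse_i\to\mouse_j$ are $\Sigma_1$-elementary and fix $\kappa_i\cup\R$ pointwise. For $B\in\pow(\kappa_i)\cap M_i$ we have $B\in\mu_i$ if and only if $\kappa_i\in\pi_{i,i+1}(B)$.

\begin{definition}[Cunningham]\label{defacc}
$\mouse$ is \emph{acceptable above the reals} if the following holds for all $1<\gamma<\zeta$ and $\delta<\omega\gamma$. If some $a\subseteq\delta\times\R$ lies in $M^{\gamma+1}\setminus M^\gamma$, then for every $u\in M^{\gamma+1}$ there is a sequence $f=\langle f_\xi:\delta\le\xi<\omega\gamma\rangle\in M^{\gamma+1}$ of surjections
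\[f_\xi\colon\xi\times\R\to\{\xi\}\cup(\pow(\xi\times\R)\cap u).\]
\end{definition}

\begin{cmt}
We shall assume that $\delta\ge1$. The case $\delta=0$ is vacuous, unless $0\times\R$ is read as $\R$, a convention used in \cite{Part1}. It then reduces to the case $\delta=1$ through the bijection $x\mapsto(0,x)$. One could also allow $\gamma=1$, with $M^1=\R$. The conclusion then always holds, by the proof of Lemma \ref{next}(1) with coded pairs.
\end{cmt}

\begin{definition}\label{defstretched}
A real premouse $\mouse$ is \emph{stretched} if there are a set $I\subseteq\kappa$ and an increasing chain $\langle E_\iota:\iota\in I\rangle$ of $\Sigma_1$-elementary substructures of $\mouse$, with union $M$, such that
\begin{itemize}
\item[(I1)] $\R\subseteq E_\iota$ and $E_\iota\cap\kappa=\iota$;
\item[(I2)] for $B\in\pow(\kappa)\cap E_\iota$, we have $B\in\mu$ if and only if $\iota\in B$;
\item[(I3)] the set $D=\{\iota\in I: I\cap[\beta,\iota)\text{ has order type $\iota$ for all }\beta<\iota\}$ is unbounded in $\kappa$.
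\end{itemize}
\end{definition}

\begin{lemma}\label{stretch}
Every iterable real premouse $\mouse$ has a stretched iterate. If this iterate is acceptable above the reals, then so is $\mouse$.
\end{lemma}

\begin{proof}
Let $\theta$ be a limit of fixed points of the normal function $i\mapsto\kappa_{\omega^i}$. For $\mouse_\theta$ take $I=\{\kappa_i:i<\theta\}$ and $E_{\kappa_i}=\ran(\pi_{i\theta})$. Then (I1) and (I2) are immediate. Each fixed point $d<\theta$ satisfies $d=\omega^d=\kappa_d$, and so lies in $D$. Since $\kappa_\theta=\theta$, this gives (I3).

By (R3), the hypothesis of Definition \ref{defacc} is a $\Sigma_1$ statement about $\omega\gamma$, $\delta$, $a$ and $u$, and so is the existence of $f$. The first passes up along $\pi_{0\theta}$ and the second passes down.
\end{proof}

\subsection{Condensation}
\emph{From here through Lemma \ref{count}, $\mouse$ is stretched, $1<\gamma<\zeta$, $Q=M^\gamma$ and $N=M^{\gamma+1}$.} Hulls and definability refer to $Q$ unless we say otherwise. Every definable subset of $Q$ belongs to $N$. If $Q\in E_\iota$, as is true for all large $\iota\in I$, then $E_\iota\cap Q$ is a fully elementary substructure of $Q$, and so is $n$-closed for every $n$.

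\begin{lemma}\label{cond}
Let $\pi\colon\bar Q\to Y$ be as in Lemma \ref{collapse}. Suppose that either $\omega\gamma\le\kappa$, or $\kappa\in Y$ and $Y$ includes a tail of $I$. Then $\bar Q$ is the level $M^{\bar\gamma}$, and in the second case $\pi(\kappa)=\kappa$. Consequently, either $\bar Q=Q$ or every set definable over $\bar Q$ belongs to $Q$.
\end{lemma}

\begin{proof}
Let $F$ be the filter on $\kappa$ generated by the tails of $D$. By (I2), $\mu=F\cap M$. If $\omega\gamma\le\kappa$, then $\mu\cap Q$ and $\bar A$ are both empty, and we are done. In the second case, all large $\iota\in D$ lie in $Y$, and $Y\cap\iota$ has order type $\iota$. So $\pi$ fixes these $\iota$, and it fixes $\kappa$. It follows that $B\in F$ if and only if $\pi(B)\in F$, for all $B\in\bar Q$. Hence $\bar A=F\cap\bar Q$ and $\bar Q=J^F_{\bar\gamma}(\R)=M^{\bar\gamma}$.
\end{proof}

\begin{lemma}\label{BP}
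Let $\delta\le\omega\gamma$, and suppose that $\omega\gamma\le\kappa$ or $\kappa\le\delta$. If some definable $a\subseteq\delta\times\R$ is not in $Q$, then $Q=H_n(\delta\cup\{p\})$ for some $n$ and $p$.
\end{lemma}

\begin{proof}
Let the tuple $q$ list the parameters defining $a$, and also $\kappa$ if $\kappa\in Q$. Take $n$ so large that the definition of $a$ is absolute for $Y=H_n(\delta\cup\{q\})$, and collapse $Y$. As $\pi$ fixes $\delta\times\R$ pointwise, $a$ is definable over $\bar Q$. So $\bar Q=Q$ by Lemma \ref{cond}, and $Q=H_n(\delta\cup\{\pi^{-1}(q)\})$ by Lemma \ref{collapse}(1).
\end{proof}

\subsection{Eliminating the measure}
A subset of $Q$ in $N$ need not be definable, because its construction may apply $\mu$ to sets outside $Q$. The next two lemmas deal with this. Lemma \ref{next}(2) is available in both: $\mu\cap N$ is empty if $\omega\gamma<\kappa$, and otherwise it consists of nonempty subsets of $\kappa\subseteq Q$.

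\begin{lemma}\label{dich}
Either every subset of $Q$ in $N$ is definable, or else $\kappa\le\omega\gamma$ and $Q=H_n(\kappa\cup\{p\})$ for some $n$ and $p$.
\end{lemma}

\begin{proof}
Let $\D$ be the family of definable subsets of $Q$. If $\D$ is closed under $B\mapsto B^*$, then Lemma \ref{next}(2) gives the first alternative. Otherwise take $B\in\D$ with $B^*\notin\D$. Then $B^*$ differs from the definable set $\{y:B_y\in\mu\cap Q\}$, so some section $B_y$ lies in $\mu\setminus Q$. Hence $\kappa\le\omega\gamma$, and Lemma \ref{BP} applies to $B_y\times\R$.
\end{proof}

\begin{lemma}\label{bounded}
Suppose that $\kappa\le\omega\gamma$ and $Q=H_n(\kappa\cup\{p\})$. For each $u\in N$ there is a formula $\varphi$ with the following property. If $\xi<\kappa$ and $b\in\pow(\xi\times\R)\cap u$, then $b=\{z:Q\models\varphi(z,y)\}$ for some $y\in Q$.
\end{lemma}

\begin{proof}
Put $Q_\iota=E_\iota\cap Q$. By elementarity, (H1) and (I1), we have $Q_\iota=H_n(\iota\cup\{p\})$ for all large $\iota\in I$. So a single formula defines these sets $Q_\iota$ from $\iota$ and $p$. Let $\D$ consist of those $B\in\pow(Q)\cap N$ such that a single formula defines $B\cap Q_\iota$ over $Q$ for all large $\iota\in I$. The parameters may depend on $\iota$. We check the hypotheses of Lemma \ref{next}(2).

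Let $B$ be definable over $(Q,\in,B_1,\dots,B_k)$, where $B_i\in\D$. Once $E_\iota$ contains $Q$, the $B_i$ and the parameters, the same formula defines $B\cap Q_\iota$ over $(Q_\iota,\in,B_1\cap Q_\iota,\dots,B_k\cap Q_\iota)$. Thus $B\in\D$.

Now let $B\in\D$. Then $B^*\in N$ by (R1). By the previous paragraph we may discard the sections $B_y$ that are not subsets of $\kappa$, which does not change $B^*$. Let $\iota<\iota'$ be large elements of $I$. For $y\in Q_\iota$ we have $B_y\in E_\iota$, and so by (I2)
\[y\in B^*\iff(y,\iota)\in B\cap Q_{\iota'}.\]
Thus $B^*\in\D$.

We conclude that $\D=\pow(Q)\cap N$. Take $e$ for $u$ as in Lemma \ref{next}(1), and let $B=\{(y,z)\in Q\times Q:z\in e(y)\}$. Then $B\in\D$. If $b=e(y)\subseteq\xi\times\R$ with $\xi<\kappa$, then $b=(B\cap Q_\iota)_y$ for all large $\iota$. This gives $\varphi$.
\end{proof}

\section{Iterability implies acceptability}\label{proof}

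\begin{theorem}[$\ZF$]\label{accept}
Every iterable real premouse is acceptable above the reals.
\end{theorem}

It remains to count the subsets of $\xi\times\R$ that one formula can define. We keep the notation of Section \ref{premice} and begin with the main lemma. An \emph{$n$-atomic} formula is one of the form $t=t'$, $t\in t'$ or $t\in\mu$, where $t$ and $t'$ are $n$-terms.

\begin{lemma}\label{generators}
Suppose that $\delta<\kappa<\omega\gamma$ and that some definable $a\subseteq\delta\times\R$ is not in $Q$. Then there are an integer $n$, a set $P\subseteq Q$ which is the image of $W_\delta$ under a definable map, and a definable unbounded set $C\subseteq\kappa$, such that
\begin{itemize}
\item[(a)] $Q=H_n(P\cup C)$;
\item[(b)] every $\beta<\kappa$ lies in $H_0(P\cup(C\cap(\beta+1)))$;
\item[(c)] increasing tuples from $C$ of equal length satisfy the same $n$-atomic formulae with parameters in $P$.
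\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{BP}, with $\kappa$ in place of $\delta$, there is a least $n\ge0$ such that $Q=H_{n+1}(\kappa\cup\{p\})$ for some $p$. We may take $p$ to be a tuple whose entries include $\kappa$ and the parameters defining $a$.

\begin{claim}\label{c1}
For every $n$-atomic formula $\chi$ and all $\vec q\in Q$, the set $B(\chi,\vec q)=\{\vec\alpha\in\kappa^k:Q\models\chi(\vec\alpha,\vec q)\}$ belongs to $Q$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c1}]
If $n=0$, use Lemma \ref{local} and $\Sigma_0$ separation. If $n>0$, collapse $H_n(\kappa\cup\{q\})$, where $q=(\kappa,\vec q)$. By Lemma \ref{collapse}(1), $B(\chi,\vec q)$ is definable over $\bar Q$, and $\bar Q=H_n^{\bar Q}(\kappa\cup\{\pi^{-1}(q)\})$. The minimality of $n$ gives $\bar Q\ne Q$. Now apply Lemma \ref{cond}.
\end{proof}

Choose $m>n$ so large that $X=H_m(\delta\cup\{p\})$ has these properties:
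\begin{itemize}
\item[(i)] the definition of $a$ is absolute between $X$ and $Q$;
\item[(ii)] $X=H_{n+1}((X\cap\kappa)\cup\{p\})$;
\item[(iii)] $B(\chi,\vec q)\in X$ for all $n$-atomic $\chi$ and all $\vec q\in X$.
\end{itemize}
This is possible by (H2). Indeed, terms and atomic formulae are coded by reals. So, by (H1), each of (ii) and (iii) asks only that $X$ contain witnesses for one fixed formula.

Fix $\iota_0\in I$ with $\delta<\iota_0$ and $Q,p\in E_{\iota_0}$. Then $X\subseteq E_{\iota_0}$. Put
\[K=I\setminus\iota_0\qquad\text{and}\qquad Y=H_n(X\cup K).\]
We close $Y$ only under $\F_n$, so that Claim \ref{c1} governs all its elements. By Lemma \ref{collapse}(2), $Y$ will still be able to compute the hull in (ii).

\begin{claim}\label{c2}
Let $B\in X$ be a subset of $\kappa^{k+l}$. There is $B'\in X$ such that
\[(\vec\alpha,\vec\iota\,)\in B\iff\vec\alpha\in B'\]
whenever $\vec\alpha\in\kappa^k$ and $\vec\iota$ is an increasing $l$-tuple from $K$ above $\vec\alpha$.
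\end{claim}

\begin{proof}[Proof of Claim \ref{c2}]
For $l=1$ let $B'=\{\vec\alpha\in\kappa^k:B_{\vec\alpha}\in\mu\}$. This set is obtained from $B$ and $\kappa$ by a function rudimentary in $\mu$, so it lies in $X$. If $\iota\in K$ is above $\vec\alpha$, then $B_{\vec\alpha}\in E_\iota$, and (I2) gives the equivalence. In general, repeat this step $l$ times.
\end{proof}

By (iii) and the case $k=0$, the elements of $K$ are order indiscernibles for $n$-atomic formulae with parameters in $X$.

\begin{claim}\label{c3}
Every $\beta\in Y\cap\kappa$ lies in $H_0(X\cup(K\cap(\beta+1)))$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c3}]
Write $\beta=t(\vec q,r,s)$, where $t$ is an $n$-term, $\vec q\in X$, and $r$ and $s$ are increasing tuples from $K\cap(\beta+1)$ and $K\setminus(\beta+1)$ respectively. Let $B$ be the set of tuples $(\vec\alpha,\eta,\vec\nu)$ from $\kappa$ with $\eta=t(\vec q,\vec\alpha,\vec\nu)$. Then $B\in X$ by (iii). Take $B'\in X$ from Claim \ref{c2}. For $\eta\le\beta$ we have $(r,\eta)\in B'$ if and only if $\eta=\beta$. So $\beta$ is the least element of $B'_r$, and this is rudimentary in $B'$ and $r$.
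\end{proof}

We have $X\cap\kappa\subseteq\iota_0$. Also, for $\iota\in K$ the hull $H_0(X\cup\iota)$ is contained in $E_\iota$, and so omits $\iota$. Together with Claim \ref{c3}, these facts give
\begin{equation}\label{recover}
X\cap\kappa=Y\cap\iota_0\quad\text{and}\quad K=\{\beta\in Y\cap\kappa:\beta\notin H_0(X\cup(Y\cap\beta))\}.
\end{equation}

Now let $\pi\colon\bar Q\to Y$ be as in Lemma \ref{collapse}, and put $P=\pi^{-1}[X]$ and $C=\pi^{-1}[K]$. By (ii), \eqref{recover} and Lemma \ref{collapse}(2),
\[P=H^{\bar Q}_{n+1}\bigl(\pi^{-1}(\iota_0)\cup\{\pi^{-1}(p)\}\bigr).\]
So $P$ is definable over $\bar Q$. The map $\pi$ takes the substructure $P$ isomorphically onto $X$ and fixes $\delta\times\R$ pointwise. By (i), then, $a$ is definable over $P$, and hence over $\bar Q$. Since $a\notin Q$, Lemma \ref{cond} gives $\bar Q=Q$ and $\pi(\kappa)=\kappa$.

As $\pi$ commutes with $\F_n$, properties (a), (b) and (c) follow from the definition of $Y$, from Claim \ref{c3}, and from the indiscernibility of $K$. Likewise $C$ is unbounded in $\kappa$, and \eqref{recover} becomes $C=\{\beta<\kappa:\beta\notin H_0(P\cup\beta)\}$. So $C$ is definable.

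Finally, apply Lemma \ref{collapse}(1) to the $m$-closed set $X$. Its collapse is a level which is the $H_m$-hull of $\delta$ and one parameter. By (H1), a map from $W_\delta$ onto that level is definable over it. The level is isomorphic to $P$ by a map fixing $W_\delta$ pointwise. So a map from $W_\delta$ onto $P$ is definable over $P$, and therefore over $Q$.
\end{proof}

To pass from atomic formulae to arbitrary ones we need a little ordinal arithmetic.

\begin{definition}
Let $m\in\omega$ and let $B$ be a set of ordinals. Write its order type as $\omega^m\eta+\omega^{m-1}k_{m-1}+\dots+k_0$, with $k_i\in\omega$, and put
\[\tau_m(B)=(\min(\eta,1),k_{m-1},\dots,k_0).\]
\end{definition}

Note that $\tau_{m+1}(B)$ determines $\tau_m(B)$, and that $\tau_0(B)$ says whether $B$ is empty.

\begin{lemma}\label{arith}
Let $m\in\omega$.
\begin{enumerate}
\item If $\tau_{m+1}(\alpha_0+\dots+\alpha_k)=\tau_{m+1}(\beta)$, then $\beta=\beta_0+\dots+\beta_k$ for some ordinals $\beta_j$ with $\tau_m(\beta_j)=\tau_m(\alpha_j)$.
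\item If $B\subseteq Q\times\omega\gamma$ is definable, then so is the map $y\mapsto\tau_m(B_y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\beta<\omega^{m+1}$, take $\beta_j=\alpha_j$. Otherwise let $i$ be the last index with $\alpha_i\ge\omega^{m+1}$, and write $\alpha_i=\omega^{m+1}\eta+\rho$ with $\rho<\omega^{m+1}$. The hypothesis says that $\beta=\omega^{m+1}\eta'+\rho+\alpha_{i+1}+\dots+\alpha_k$ for some $\eta'>0$. Put $\beta_i=\omega^{m+1}\eta'+\rho$, and $\beta_j=\alpha_j$ for $j>i$. For $j<i$ take the ordinal $\beta_j<\omega^m\cdot2$ with $\tau_m(\beta_j)=\tau_m(\alpha_j)$. These first summands are absorbed by $\beta_i$.

(2) Use induction on $m$, the case $m=0$ being trivial. The entry $k_0$ is the number of points of $B_y$ that have only finitely many points of $B_y$ above them. To get the other entries, apply $\tau_{m-1}$ to the set of remaining points that have no immediate predecessor in $B_y$. All this is first-order, since $Q$ is closed under finite sequences.
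\end{proof}

\begin{lemma}\label{count}
Assume the hypotheses of Lemma \ref{generators}, and let $\varphi(z,y)$ be a formula. There is a definable relation $T$ such that, whenever $\delta\le\xi<\kappa$ and $y\in Q$,
\[\{z\in\xi\times\R:Q\models\varphi(z,y)\}=\{z:T(\xi,w,z)\}\quad\text{for some }w\in W_\xi.\]
\end{lemma}

\begin{proof}
Take $n$, $P$ and $C$ from Lemma \ref{generators}. In this proof $r,r',s,s'$ range over finite increasing sequences from $C$. Such a sequence $s=\langle c_1,\dots,c_k\rangle$ cuts $C$ into the pieces
\[C\cap[0,c_1),\quad C\cap[c_1,c_2),\quad\dots,\quad C\cap[c_k,\kappa).\]
Let $\vec\tau_m(s)$ list the values of $\tau_m$ on these pieces. It is hereditarily finite, and by Lemma \ref{arith}(2) it depends definably on $s$.

\begin{oneclaim}
Let $\psi$ be a formula of quantifier rank at most $m$, which may contain $n$-terms and parameters from $P$. If $\vec\tau_m(s)=\vec\tau_m(s')$, then $Q\models\psi(s)\leftrightarrow\psi(s')$.
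\end{oneclaim}

\begin{proof}[Proof of Claim]
For $m=0$ this is (c). For the inductive step, suppose that $\vec\tau_{m+1}(s)=\vec\tau_{m+1}(s')$ and $Q\models\exists v\,\psi(v,s)$, where $\psi$ has rank at most $m$. By (a) there is a witness $t(\vec q,r)$, where $t$ is an $n$-term, $\vec q\in P$, and $r$ has $s$ as a subsequence. Then $r$ subdivides each piece determined by $s$. Use Lemma \ref{arith}(1) to subdivide the corresponding piece determined by $s'$; nonempty parts correspond to nonempty parts. We obtain $r'$ with $\vec\tau_m(r')=\vec\tau_m(r)$, in which $s'$ occupies the positions that $s$ occupies in $r$. By the induction hypothesis, $Q\models\psi(t(\vec q,r'),s')$. The converse is symmetric, and the connectives are immediate.
\end{proof}

Let $m$ be the quantifier rank of $\varphi$. Say that $s$ \emph{starts at $\xi$} if its first entry is $\min(C\setminus\xi)$. Given $\xi$ and $y$, use (a) to write $y=t(\vec q,r,s)$, where $t$ is an $n$-term, $\vec q\in P$, $r$ lies below $\xi$, and $s$ starts at $\xi$. Put $\tau=\vec\tau_m(s)$.

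Suppose that $s'$ also starts at $\xi$ and that $\vec\tau_m(s')=\tau$. Then $\vec\tau_m(r'{}^\frown s)=\vec\tau_m(r'{}^\frown s')$ for every $r'$ below $\xi$. By (b), each $z\in\xi\times\R$ is the value of a $0$-term at arguments from $P\cup(C\cap\xi)$. So the Claim shows that $\varphi(z,y)$ is equivalent to $\varphi(z,t(\vec q,r,s'))$ for all such $z$. Hence the set defined by $y$ equals
\[\{z\in\xi\times\R:\exists s'\,[\,s'\text{ starts at }\xi\ \wedge\ \vec\tau_m(s')=\tau\ \wedge\ Q\models\varphi(z,t(\vec q,r,s'))\,]\}.\]
Since $P$ is the image of $W_\delta\subseteq W_\xi$ under a definable map, the data $t,\vec q,r,\tau$ are coded by a single $w\in W_\xi$. Let $T(\xi,w,z)$ say that $z$ belongs to the displayed set. This relation is definable, by (H1) and the definability of $C$ and $\vec\tau_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{accept}]
By Lemma \ref{stretch} we may assume that $\mouse$ is stretched. Let $\gamma,\delta,a,u$ be as in Definition \ref{defacc}, and put $Q=M^\gamma$ and $N=M^{\gamma+1}$. It suffices to find a function $g\in N$ on $\omega\gamma\times Q$ such that
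\begin{equation}\label{goal}
\pow(\xi\times\R)\cap u\subseteq\{g(\xi,w):w\in W_\xi\}
\end{equation}
for $\delta\le\xi<\omega\gamma$. Indeed, with $\sigma_\xi$ as in (R4), put $f_\xi(\eta,x)=g(\xi,\sigma_\xi(\eta,x'))$ when $x$ codes a pair $(0,x')$ and this value lies in $\pow(\xi\times\R)\cap u$. Put $f_\xi(\eta,x)=\xi$ in all other cases. Each $f_\xi$ has the required range, and the sequence of the $f_\xi$ belongs to $N$ by (R1).

We use the following consequence of (H1) and Lemma \ref{next}(1).
\begin{itemize}
\item[($*$)] If $Q=H_n(\lambda\cup\{p\})$, then a function in $N$ maps $W_\lambda$ onto a superset of $u$. This one function secures \eqref{goal} for all $\xi\ge\lambda$.
\end{itemize}

\smallskip
\noindent{\sc Case 1:} \emph{$a$ is not definable.} By Lemma \ref{dich}, $\kappa\le\omega\gamma$ and $Q=H_n(\kappa\cup\{p\})$ for some $n$ and $p$. Lemma \ref{bounded}, applied to $\{a\}$, shows that $\delta\ge\kappa$. So ($*$) provides $g$.

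\smallskip
\noindent{\sc Case 2:} \emph{$a$ is definable, and $\omega\gamma\le\kappa$ or $\kappa\le\delta$.} Lemma \ref{BP} and ($*$) provide $g$.

\smallskip
\noindent{\sc Case 3:} \emph{$a$ is definable and $\delta<\kappa<\omega\gamma$.} By Lemma \ref{BP}, $Q=H_n(\kappa\cup\{p\})$ for some $n$ and $p$. For $\xi\ge\kappa$ define $g(\xi,w)$ by ($*$). Now take the formula $\varphi$ that Lemma \ref{bounded} gives for $u$, and the relation $T$ that Lemma \ref{count} gives for $\varphi$. For $\xi<\kappa$ put $g(\xi,w)=\{z:T(\xi,w,z)\}$. Then \eqref{goal} holds, and $g\in N$ because $T\in N$.
\end{proof}

The results of Section \ref{premice} also give the definability of new sets of reals \cite[Lemma 4.11]{Part1}, which Cunningham uses to obtain scales of minimal complexity.

\begin{corollary}
Let $\mouse$ be an iterable real premouse, let $1<\gamma<\zeta$, and let $\xi<\min(\kappa,\omega\gamma)$. Then every $b\subseteq\xi\times\R$ in $M^{\gamma+1}$ is definable over $M^\gamma$.
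\end{corollary}

\begin{proof}
For stretched premice this follows from Lemmas \ref{dich} and \ref{bounded}. For a fixed formula $\varphi$, the statement that $\varphi$ defines $b$ over $M^\gamma$ from some parameter is $\Sigma_0$ in $b$ and $M^\gamma$. So it passes down from a stretched iterate.
\end{proof}

\subsubsection*{A closing remark}
We never used that $\mouse$ contains all the reals. We used only that its set of reals is transitive, includes $V_\omega\cup\{\omega\}$, and is closed under our coding and decoding. With $\R^{\mouse}$ in place of $\R$, the proof therefore applies to every iterable premouse of the form $(M,\in,\R^{\mouse},\kappa,\mu)$, as does the proof in \cite{Part1}.

\end{document}
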